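\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}
\DeclareMathOperator{\tw}{tw}
\newcommand{\lrn}{\chi_{\ell\text{-vr}}}
\newcommand{\trn}{\chi_{2\text{-vr}}}

\title{Vertex Ranking of Planar Graphs by Counting Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\ell$-ranking of a graph assigns integer colours to the vertices so that, on each path with at most $\ell$ edges, the largest colour occurs only once. Bose, Dujmovi\'c, Javarsineh, and Morin proved that, for fixed $\ell\ge2$, the worst-case number of colours needed for an $n$-vertex planar graph is $\Theta(\log n/\log\log\log n)$. We give a short proof. As in the original, the product structure theorem reduces the upper bound to chordal graphs. We then measure a chordal graph by the number of leaves in its elimination forest. With this measure, one explicit colouring gives a recurrence from which the bound can be read off. The same recurrence recovers the bounds for treewidth, simple treewidth, and genus, with a slightly better dependence on $\ell$.
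\end{abstract}

\section{Introduction}

An \emph{$\ell$-ranking} of a graph $G$ is a map $\varphi:V(G)\to\{1,2,\ldots\}$ that attains its maximum exactly once on each non-empty connected subgraph of diameter at most $\ell$. The least number of colours in such a map is denoted by $\lrn(G)$. The first bounds for trees and planar graphs are due to Karpas, Neiman, and Smorodinsky.

\begin{othertheorem}[\cite{KNS}]
The maximum of $\trn$ over $n$-vertex trees is $\Theta(\log n/\log\log n)$. The maximum of $\lrn$ over $n$-vertex planar graphs is $O(\ell\log n)$.
\end{othertheorem}

Bose, Dujmovi\'c, Javarsineh, and Morin closed the gap for planar graphs. Write $\log^{(i)}$ for the $i$-fold iterate of the natural logarithm.

\begin{thm}[\cite{BDJM}]\label{planar}
Fix $\ell\ge2$. Then $\lrn(G)\in O(\log n/\log^{(3)}n)$ for all $n$-vertex planar graphs $G$. Conversely, for all large $n$, some $n$-vertex planar graph $G$ has $\trn(G)\in\Omega(\log n/\log^{(3)}n)$.
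\end{thm}

The purpose of this paper is to give a simpler proof of Theorem~\ref{planar}. We keep the short reduction, through product structure, to chordal planar graphs. What we replace is the treatment of chordal graphs, where nearly all the work in \cite{BDJM} lies.

Let $J_t$ be the graph consisting of a $t$-vertex clique and three further vertices, each adjacent to exactly the vertices of the clique. Thus $J_1=K_{1,3}$, and $J_t$ is $J_{t-1}$ plus a vertex adjacent to all others. Since $J_3$ contains $K_{3,3}$, planar graphs have no $J_3$ minor.

\begin{thm}\label{chordal}
Fix $\ell\ge2$ and $t\ge1$. If $H$ is a chordal graph with at most $n$ vertices and no $J_t$ minor, then $\lrn(H)\in O(\log n/\log^{(t)}n)$.
\end{thm}

We prove this bound with $n$ counting only the \emph{leaves} of an elimination forest of $H$. If $f_t(n)$ is the worst-case number of colours in this stronger statement, then $f_1(n)\le\ell+1$ and, for every integer $b\ge2$,
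\begin{equation}\label{recurrence}
  f_t(n)\le(\ell+3)(1+\log_b n)\,f_{t-1}(b)+(t+1)b .
\end{equation}
Taking $b\approx\sqrt{\log n}$ adds one logarithm to the denominator each time $t$ increases.

\subsection{Related Work and Relation to the Original Proof}

\paragraph{Vertex ranking.}
The parameter $\lrn$ interpolates between the chromatic number ($\ell=1$) and treedepth ($\ell=\infty$) \cite{NO}. For finite $\ell$, it has also been studied for hypercubes and bounded-degree graphs \cite{ADKMW} and for degenerate graphs \cite{IMMR,KNS}. We know of no earlier proof of Theorem~\ref{planar} other than the one in \cite{BDJM}.

\paragraph{The original proof.}
Bose et al.\ colour a few breadth-first layers at a time and recurse on what lies below. The recursive calls impose lower bounds on the colours above them. These are handled by a second, vertex-weighted, recursion, which uses separators whose size changes from step to step according to an implicitly defined function. To apply induction on $t$, each separator is enlarged and then split into a small ``skeleton'' and a remainder of bounded pathwidth.

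Two changes remove this machinery. First, trees with few leaves already occur in \cite{BDJM}, where the skeleton serves to convert few leaves into few vertices. Inducting on leaves makes the skeleton and pathwidth lemmas unnecessary. Second, we cut the whole forest using one fixed ratio $b$, and all exceptional vertices share one palette. This removes the separators, the vertex weights, both inner recursions, and the accompanying estimates.

\paragraph{Borrowed ideas.}
From \cite{BDJM} we take the product reduction, the induction on $t$ through breadth-first layers, the use of induced paths, and the lower bound construction. Our gates play the role of their ``dangerous'' vertices. Claim~2 below is a version of a lemma that they credit to Wood; breadth-first layers of chordal graphs were used earlier in \cite{KP}. We reprove everything that we use from \cite{BDJM}. Elimination forests are classical \cite{Liu}, and their number of leaves is a rooted relative of leafage \cite{LMW}. Grouping tree nodes by the logarithm of their subtree size is familiar from heavy path decompositions \cite{HT}.

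\subsection{Outline}

Section~\ref{prelim} collects elementary facts and states the product structure theorem. Section~\ref{lower} proves the lower bound. Section~\ref{upper} proves \eqref{recurrence}, which completes Theorem~\ref{planar}, and then treats other graph families. Section~\ref{discussion} closes with a question.

\section{Preliminaries}\label{prelim}

Graphs are finite and simple, $|G|$ is the number of vertices of $G$, and $d_G$ denotes distance in $G$. For minors, treewidth, and chordal graphs we follow \cite{Diestel}. Throughout, $\ell\ge2$. Only the order of the colours matters, so we may take them from any totally ordered set. Tuples are ordered lexicographically. Note that an $\ell$-ranking of $G$ restricts to an $\ell$-ranking of each subgraph.

Following \cite{IMMR}, a \emph{violation} of a colouring is a path with between $1$ and $\ell$ edges whose two endpoints both have the largest colour on the path.

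\begin{obs}\label{violation}
An $\ell$-ranking has no violation. Every other colouring has a violation that is an induced path.
\end{obs}

\begin{proof}
A violation is a connected subgraph of diameter at most $\ell$ with a repeated maximum. Conversely, if the maximum is repeated on such a subgraph $X$ of $G$, take a shortest path in $G[V(X)]$ between two vertices that attain it.
\end{proof}

\subsection{Elimination Forests}

In a rooted forest $F$, write $u\preceq v$ if $u$ is an ancestor of $v$ (possibly $u=v$), and $u\prec v$ if also $u\ne v$. Roots are at the top, and a \emph{leaf} is a vertex with no children. Let $F_v:=\{w:v\preceq w\}$. An \emph{antichain} is a set of pairwise incomparable vertices.

An \emph{elimination forest} of a graph $H$ is a rooted forest $F$ on $V(H)$ such that
\begin{itemize}
\item[(E1)] the endpoints of each edge of $H$ are comparable; and
\item[(E2)] if $u\prec v\prec w$ and $uw\in E(H)$, then $uv\in E(H)$.
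\end{itemize}
Restricting $\preceq$ to a set $X\subseteq V(H)$ gives an elimination forest of $H[X]$, whose leaves form an antichain of $F$. Adjacency and paths always refer to $H$.

\begin{lem}\label{exists}
Every chordal graph $H$ has an elimination forest.
\end{lem}

\begin{proof}
If $H$ is non-empty, it has a vertex $w$ whose neighbours form a clique \cite{Dirac}. By induction, $H-w$ has an elimination forest. If $w$ is isolated, add it as a new root. Otherwise its neighbours are pairwise comparable, and we make $w$ a child of the lowest one, $p$. Then (E1) holds. If $u\prec v\prec w$ and $uw\in E(H)$, then $u\prec v\preceq p$ and $up\in E(H)$, so $uv\in E(H)$. Thus (E2) holds.
\end{proof}

\begin{lem}\label{facts}
Let $F$ be an elimination forest of $H$, and let $N^{\uparrow}(v):=\{u: u\prec v,\ uv\in E(H)\}$.
\begin{itemize}
\item[(a)] Each set $N^\uparrow(v)$ is a clique.
\item[(b)] If $y\notin F_v$ has a neighbour $x\in F_v$, then $y\in N^\uparrow(v)$.
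\item[(c)] If $r\preceq u\preceq v$, then $d_H(r,u)\le d_H(r,v)$.
\item[(d)] Each induced path $u_0,\ldots,u_p$ satisfies $u_0\succ\cdots\succ u_j\prec\cdots\prec u_p$ for some $j\in\{0,\ldots,p\}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Any two ancestors of $v$ are comparable, so this follows from (E2).

(b) By (E1) and $y\notin F_v$, we have $y\prec x$. Both $y$ and $v$ are ancestors of $x$, so $y\prec v\preceq x$. If $v\neq x$, apply (E2).

(c) Assume $u\ne r$ and $d_H(r,v)<\infty$. Let $y$ be the first vertex outside $F_u$ on a shortest path from $v$ to $r$. By (b), $d_H(r,u)\le d_H(r,y)+1\le d_H(r,v)$.

(d) By (E1), each step of the path goes up or down. By (a), a step down followed by a step up would create a chord.
\end{proof}

\subsection{Product Structure}

The vertex set of a \emph{strong product} $\boxtimes$ of graphs is the Cartesian product of their vertex sets. Two distinct tuples are adjacent when they are equal or adjacent in every coordinate. The following theorem is the only substantial result that our proof of Theorem~\ref{planar} quotes. The original proof relies on it too.

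\begin{thm}[\cite{DJMMUW}]\label{product}
Every planar graph is isomorphic to a subgraph of $H\boxtimes P\boxtimes K_3$, for some path $P$ and some planar graph $H$ of treewidth at most $3$.
\end{thm}

Every planar graph of treewidth at most $3$ is a subgraph of a planar $3$-tree \cite{EC,KV}, so we may take $H$ to be chordal and planar.

\begin{lem}[\cite{BDJM}]\label{lift}
For every graph $H$, path $P$, and $q\ge1$, $\lrn(H\boxtimes P\boxtimes K_q)\le q(\ell+1)\lrn(H)$.
\end{lem}

\begin{proof}
Number the vertices of $P$ in order, number those of $K_q$, and let $\rho$ be an optimal $\ell$-ranking of $H$. Give $(x,i,j)$ the colour $(\rho(x),\,i\bmod(\ell+1),\,j)$. The endpoints of a violation have the same $j$ and, being at distance at most $\ell$, the same $i$. So they project to distinct vertices of $H$. The projection of the violation contains a path between these two vertices, and this path is a violation of $\rho$, which is impossible.
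\end{proof}

\section{Lower Bounds}\label{lower}

This section is a condensed version of the construction in \cite{BDJM}.

\begin{lem}\label{boost}
Let $k,s\ge1$ be integers and let $U$ be a graph with $\trn(U)\ge s$. Then there is a graph $G$ with $\trn(G)\ge k$, $\tw(G)\le\tw(U)+1$, and $|G|\le(2k|U|)^{\lceil k/s\rceil}$.
\end{lem}

\begin{proof}
Let $G_0$ be a single vertex, its root. To form $G_{j+1}$, join a new root to all vertices of $k$ disjoint copies of $U$, and identify each vertex of these copies with the root of its own copy of $G_j$. Then $|G_{j+1}|=1+k|U||G_j|$, so $|G_j|\le(2k|U|)^j$. Each block of $G_j$ is a subgraph of $U$ plus one vertex adjacent to all of $U$, so $\tw(G_j)\le\tw(U)+1$.

We claim that any $2$-ranking of $G_j$ with colours in $\{1,\ldots,k-1\}$ gives the root a colour greater than $js$. This is clear for $j=0$. In $G_{j+1}$, each of the $k$ copies of $U$ receives at least $s$ distinct colours, all greater than $js$ by induction. Its largest colour is therefore at least $(j+1)s$. Two copies have the same largest colour. The root is adjacent to all of their vertices, so its colour is larger still. This proves the claim. For $j=\lceil k/s\rceil$ no such ranking can exist, and we take $G:=G_j$.
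\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar} (lower bound)]
For fixed $t\ge1$ and all large $k$, we construct a graph $G$ with $\tw(G)\le t$, $\trn(G)\ge k$, and $\log|G|\le c_tk\log^{(t)}k$, where $c_t\ge1$ is a constant. For $t=1$, apply Lemma~\ref{boost} with $U:=K_1$ and $s:=1$. For $t\ge2$, apply it with $s:=\lceil\log k\rceil$ and the graph $U$ already constructed for $t-1$ and $s$. This gives
\[
 \log|G|\le\lceil k/s\rceil\bigl(\log(2k)+c_{t-1}s\log^{(t-1)}s\bigr)\in O(k\log^{(t)}k).
\]
Given a large $n$, take $k:=\lfloor\log n/(c_t\log^{(t+1)}n)\rfloor$. Since $k\le\log n$, we get $|G|\le n$. Adding isolated vertices gives an $n$-vertex graph of treewidth at most $t$ with $\trn\in\Omega(\log n/\log^{(t+1)}n)$. For $t=2$ this graph has no $K_4$ minor, so it is planar.
\end{proof}

\section{Upper Bounds}\label{upper}

We first deduce the planar case from Theorem~\ref{chordal}.

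\begin{proof}[Proof of Theorem~\ref{planar} (upper bound)]
By Theorem~\ref{product}, we may assume $G\subseteq H\boxtimes P\boxtimes K_3$ with $H$ chordal and planar. After deleting the vertices of $H$ that are not coordinates of vertices of $G$, we have $|H|\le n$. Since $H$ has no $J_3$ minor, Lemma~\ref{lift} and Theorem~\ref{chordal} give $\lrn(G)\le3(\ell+1)\lrn(H)\in O(\log n/\log^{(3)}n)$.
\end{proof}

\subsection{Chordal Graphs}

Let $f_t(n)$ be the supremum of $\lrn(H)$ over all chordal graphs $H$ that have no $J_t$ minor and have an elimination forest with at most $n$ leaves. The number of vertices of $H$ is unrestricted.

Here is the idea behind \eqref{recurrence}. We cut the forest into pieces with fewer than $b$ leaves, and slice each piece into cells by distance from its root. Each cell can be ranked with $f_{t-1}(b)$ colours. An induced path goes up and then down, so it would suffice to give higher cells larger palettes. That takes too many palettes, so within a piece we reuse them cyclically. Wherever the cycle restarts, $O(b)$ vertices, called gates, block the way up, and we give these the largest colours of all. Gates are far from the root of their piece, so all pieces can use the same gate colours.

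\begin{lem}\label{main}
Inequality \eqref{recurrence} holds for all integers $t\ge2$, $b\ge2$, and $n\ge1$.
\end{lem}

\begin{proof}
Let $H$ be chordal with no $J_t$ minor, and let $F$ be an elimination forest of $H$ with at most $n$ leaves. Restricting $F$ to a component of $H$ does not increase the number of leaves, so we may assume that $H$ is connected. Let $m:=\ell+3$.

\medskip\noindent\textbf{Pieces and cells.}
Let $n_v$ be the number of leaves in $F_v$. The \emph{level} of $v$ is $h(v):=\lfloor\log_b n_v\rfloor$. Levels never increase as we go down $F$. Let $r(v)$ be the highest ancestor of $v$ with the same level as $v$, and let $\delta(v):=d_H(r(v),v)$. The vertices $v$ with a common value $r(v)=r$ form the \emph{piece} with root $r$. Note that
\begin{equation}\label{convex}
  r(v)\preceq x\preceq v\quad\text{implies}\quad r(x)=r(v).
\end{equation}
We divide each piece into \emph{cells} $C(r,i):=\{v:r(v)=r,\ \delta(v)=i\}$.

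\medskip\noindent\emph{Claim 1. An antichain $A$ contained in a piece has fewer than $b$ vertices.}

Let $r$ be the root of the piece. The sets $F_a$ with $a\in A$ are disjoint subsets of $F_r$, so $|A|\,b^{h(r)}\le\sum_{a\in A}n_a\le n_r<b^{h(r)+1}$.

\medskip\noindent\emph{Claim 2. The graph $H[C(r,i)]$ has no $J_{t-1}$ minor.}

For $i=0$ it has one vertex. For $i\ge1$, the vertices of $H$ at distance less than $i$ from $r$ induce a connected subgraph. This subgraph is disjoint from $C(r,i)$ and contains a neighbour of every vertex of $C(r,i)$. Contracting it would extend a $J_{t-1}$ minor of $H[C(r,i)]$ to a $J_t$ minor of $H$.

\medskip
By Claim~1, the restriction of $F$ to a cell has fewer than $b$ leaves. Together with Claim~2, this gives a map $\psi:V(H)\to\{1,\ldots,f_{t-1}(b)\}$ that is an $\ell$-ranking of the subgraph induced by each cell.

\medskip\noindent\textbf{Gates.}
A vertex of $C(r,i)$ is a \emph{gate} if $i\equiv-1\pmod m$ and it has a neighbour in $C(r,i+1)$.

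\medskip\noindent\emph{Claim 3. Each cell $C(r,i)$ contains at most $(t+1)b$ gates.}

Let $A$ be the set of vertices of $C(r,i+1)$ that have no other ancestor in $C(r,i+1)$. This is an antichain, so $|A|<b$. A gate $y\in C(r,i)$ has a neighbour in $F_a$ for some $a\in A$. Since $d_H(r,y)<d_H(r,a)$, Lemma~\ref{facts}(c) gives $y\notin F_a$, and so $y\in N^\uparrow(a)$ by Lemma~\ref{facts}(b). Finally, $N^\uparrow(a)\cup\{a\}$ is a clique and $J_t\subseteq K_{t+3}$, so $|N^\uparrow(a)|\le t+1$.

\medskip\noindent\textbf{The colouring.}
If $v$ is not a gate, let
\[
  \varphi(v):=\bigl(h(v),\ -(\delta(v)\bmod m),\ \psi(v)\bigr).
\]
Colour the gates from one set of $(t+1)b$ further colours, larger than all these triples, so that gates in the same cell have distinct colours. The total number of colours is at most the right-hand side of \eqref{recurrence}.

Suppose that $\varphi$ is not an $\ell$-ranking. By Observation~\ref{violation}, it has an induced violation $Q$, with endpoints $u$ and $v$. By Lemma~\ref{facts}(d), $Q$ goes up from $u$ to a vertex $z$ and then down to $v$.

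\begin{enumerate}
\item \emph{$Q$ lies in one piece.} We first show that $r(u)\preceq z$. If $u$ is not a gate, then $\varphi(z)\le\varphi(u)$ gives $h(z)\le h(u)$. Since $z\preceq u$, the two levels are equal, so $r(u)\preceq z$. If $u$ is a gate, then $\delta(u)\ge m-1=\ell+2$, so no vertex of $Q$ is adjacent to $r(u)$. By Lemma~\ref{facts}(b), $Q$ stays in $F_{r(u)}$, and again $r(u)\preceq z$.

By symmetry, $r(v)\preceq z$. By \eqref{convex}, the part of $Q$ from $u$ to $z$ lies in one piece, as does the part from $z$ to $v$. Both contain $z$, so it is the same piece. Let $r$ be its root.

\item \emph{$u$ and $v$ lie in one cell, and $Q$ contains no gate.} Since $\varphi(u)=\varphi(v)$, both or neither are gates, and in either case $\delta(u)\equiv\delta(v)\pmod m$. Also $|\delta(u)-\delta(v)|\le d_H(u,v)<m$. So $u$ and $v$ lie in the same cell $C(r,i)$. Gates of one cell have distinct colours, so $u$ and $v$ are not gates. As they have the largest colour on $Q$, no vertex of $Q$ is a gate.

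\item \emph{$Q$ lies in $C(r,i)$.} By Lemma~\ref{facts}(c), $\delta(x)\le i$ for every vertex $x$ of $Q$. So if $Q$ leaves $C(r,i)$, its first vertex $x$ outside $C(r,i)$ lies in $C(r,i-1)$. If $m$ divides $i$, then $x$ is a gate. Otherwise, $\varphi(x)$ has the same first coordinate as $\varphi(u)$ and a larger second coordinate. Both are impossible.
\end{enumerate}
Hence the colours on $Q$ are triples that agree in their first two coordinates. So $Q$ is a violation of $\psi$ in $H[C(r,i)]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chordal}]
By Lemma~\ref{exists}, $\lrn(H)\le f_t(n)$. We show by induction on $t$ that $f_t(n)\in O(\log n/\log^{(t)}n)$. A chordal graph with no $J_1$ minor has maximum degree at most $2$, so its components are paths and triangles. Colouring each component cyclically gives $f_1(n)\le\ell+1$.

For $t\ge2$ and large $n$, let $b:=\lceil\sqrt{\log n}\,\rceil$. Then $\log b\ge\frac12\log^{(2)}n$. Since $\log(x/2)\ge\frac12\log x$ for $x\ge4$, it follows that $\log^{(t-1)}b\ge\frac12\log^{(t)}n$. By Lemma~\ref{main} and induction,
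\[
 f_t(n)\in O\left(\frac{\log n}{\log b}\cdot\frac{\log b}{\log^{(t-1)}b}+\sqrt{\log n}\right)
 \subseteq O\left(\frac{\log n}{\log^{(t)}n}\right). \qedhere
\]
\end{proof}

The proof of Theorem~\ref{planar} is now complete. The next two subsections recover the other bounds in \cite{BDJM}.

\subsection{Other Graph Families}

\paragraph{Treewidth.}
Turning the bags of a width-$t$ tree decomposition into cliques gives a chordal graph with no $K_{t+2}$ minor, and hence no $J_{t+1}$ minor. So graphs of treewidth at most $t$ have $\lrn\in O(\log n/\log^{(t+1)}n)$. This matches the lower bound in Section~\ref{lower}.

\paragraph{Simple treewidth.}
A graph has \emph{simple treewidth} at most $t$ if it has a tree decomposition $(B_x:x\in V(T))$ of width at most $t$ in which no $t$ vertices lie together in three bags. Turn the bags into cliques. We check that the resulting chordal graph has no $J_t$ minor.

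Suppose it has one, with branch sets $A_1,\ldots,A_t$ for the clique and $X_1,X_2,X_3$ for the other vertices. By the Helly property of subtrees, for each $j$ some bag $B_{x_j}$ meets all of $A_1,\ldots,A_t,X_j$. This bag consists of one vertex from each of these sets, so $x_1,x_2,x_3$ are distinct. The minimal subtree $T'$ containing them has a node $y$ that either has degree $3$ in $T'$, or has degree $2$ in $T'$ and equals some $x_j$. Call a set consisting of one vertex from each $A_i$ a \emph{transversal}. For each edge $yy'$ of $T'$, every connected set $A_i$ meets bags on both sides of $yy'$, so $B_y\cap B_{y'}$ contains a transversal. But $B_y$ contains at most two transversals, and only one if $y=x_j$. So some transversal lies in three bags, a contradiction.

Theorem~\ref{chordal} now gives $\lrn\in O(\log n/\log^{(t)}n)$. This is tight, because treewidth at most $t-1$ implies simple treewidth at most $t$ \cite{KU}.

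\paragraph{Families with product structure.}
Theorem~\ref{product} holds for graphs of Euler genus $g$ with $K_{\max\{2g,3\}}$ in place of $K_3$ \cite{DHHW}. The planar argument then gives $\lrn\in O((g+1)\log n/\log^{(3)}n)$. Graphs excluding a fixed apex minor \cite{DJMMUW}, and graphs drawn on a fixed surface with a bounded number of crossings per edge \cite{DMW}, are subgraphs of $H\boxtimes P$ with $P$ a path and $\tw(H)$ bounded. By Lemma~\ref{lift}, each such class has $\lrn\in O(\log n/\log^{(c)}n)$ for some constant $c$.

\subsection{Dependence on $\ell$}

As noted in \cite{BDJM}, paths need only $O(\log\ell)$ colours. Let $k:=\lceil\log_2(\ell+1)\rceil$, and colour the $i$th vertex with the largest $j\le k$ such that $2^j$ divides $i$. Vertices of colour $k$ are more than $\ell$ apart, and between two vertices of the same colour $j<k$ there is a larger colour. Thus $f_1(n)\in O(\log\ell)$.

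Our choice of $b$ does not depend on $\ell$, and each use of \eqref{recurrence} costs a factor of $O(\ell)$. Hence
\[
  f_t(n)\in O\bigl(\ell^{t-1}\log\ell\cdot\log n/\log^{(t)}n\bigr),
\]
with an implied constant that depends only on $t$. For planar graphs this gives $O(\ell^3\log\ell\cdot\log n/\log^{(3)}n)$ colours. The corresponding factors in \cite{BDJM} are $\ell^{t-1}(\log\ell)^t$ and $(\ell\log\ell)^3$.

\section{Discussion}\label{discussion}

The recurrence shows where the triple logarithm comes from. A chordal planar graph with $n$ leaves is split into cells with about $\sqrt{\log n}$ leaves. These are split into cells with about $\sqrt{\log\log n}$ leaves, which are unions of paths and triangles. So a constant number of colours pays for a factor of about $\sqrt{\log\log n}$ in the number of leaves, and $O(\log n/\log^{(3)}n)$ such factors make up $n$.

We do not know whether Theorem~\ref{chordal} holds without the assumption that $H$ is chordal. If it does, then every proper minor-closed class has $\ell$-rankings with $o(\log n)$ colours.

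\end{document}
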